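\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Source identification by the maximum modulus principle]{Source identification in time-fractional evolution equations by the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a diffusion equation of time order $\alpha\in(0,2)$, driven by a source $\sigma(t)g(x)$ which is switched off before the final time. Kian, Soccorsi, Xue and Yamamoto proved that the source is zero whenever the solution vanishes in some open subset of the domain throughout the time interval. We give a short proof of this theorem, directly from the definition of a weak solution. It uses no representation formula, no time-analyticity of the solution and no convolution theorem. They are replaced by one application of the maximum modulus principle to the Laplace transform of the data. We then adapt the method to sources which stay active up to the final time, and to lateral measurements.

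\medskip
\noindent{\bf Keywords:} Inverse source problems, fractional diffusion equation, uniqueness, Laplace transform, maximum modulus principle.

\medskip
\noindent{\bf Mathematics subject classification 2020:} 35R30, 35R11, 30C80.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Settings}
Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded connected domain of class $C^2$, and
$$
\cA_q w:=-\sum_{i,j=1}^d\partial_{x_i}\left(a_{i,j}\partial_{x_j}w\right)+qw .
$$
The real matrix $a=(a_{i,j})$ is symmetric and uniformly elliptic, with entries in $C^1(\overline\Omega)$, and $q\geq0$ belongs to $L^\kappa(\Omega)$ for some $\kappa\in(d,+\infty]$. We fix $T>0$, $\alpha\in(0,2)$ and a weight $\rho\in L^\infty(\Omega)$ with a positive lower bound. For $f\in L^1(0,T;L^2(\Omega))$, we study the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{rcll}
(\rho\,\partial_t^\alpha+\cA_q)u&=&f&\mbox{in } Q:=(0,T)\times\Omega,\\
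B_\star u&=&0&\mbox{on }(0,T)\times\partial\Omega,\\
\partial_t^ku(0,\cdot)&=&0&\mbox{in }\Omega,\ k=0,\ldots,\lceil\alpha\rceil-1.
\end{array}\right.
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative, and $B_\star u$ is either $u$ or $a\nabla u\cdot\nu$, with $\nu$ the outward unit normal.

Let $A$ be the realization of $\rho^{-1}\cA_q$, with boundary condition $B_\star w=0$, in the space $L^2(\Omega;\rho\,dx)$, whose scalar product is written $\langle\cdot,\cdot\rangle$. It is a non-negative self-adjoint operator with compact resolvent, and $D(A)\subset H^2(\Omega)$ by elliptic regularity. Its distinct eigenvalues are denoted by $0\leq\lambda_1<\lambda_2<\cdots$, and the associated orthogonal projections by $P_1,P_2,\ldots$

We write $\widehat v(p):=\int_0^{+\infty}e^{-pt}v(t)\,dt$, source terms being extended by zero outside $(0,T)$. Our notion of solution is the one adopted in \cite{KSXY}, following \cite{KY,KY3}: $u$ is a \emph{weak solution} to \eqref{eq1} if $u=v_{|Q}$ for some $v$ such that
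\begin{equation}\label{def}
e^{-pt}v\in L^1(0,+\infty;L^2(\Omega))\quad\mbox{and}\quad
\widehat v(p)=(A+p^\alpha)^{-1}\rho^{-1}\widehat f(p),\qquad p>0.
\end{equation}
The second condition says that $(\cA_q+\rho p^\alpha)\widehat v(p)=\widehat f(p)$ and $B_\star\widehat v(p)=0$. There is at most one weak solution, because the Laplace transform is injective. Its existence, for which we refer to \cite{KY,KY3}, plays no part in the proof of the main theorem.

We are interested in source terms
\begin{equation}\label{source}
f(t,x)=\sigma(t)g(x),\quad (t,x)\in Q,
\end{equation}
and in the following question.

\smallskip
\textbf{Inverse Problem} (IP): Given a non-empty open set $\Omega'\subset\Omega$ and one of the factors $\sigma$, $g$, is the other factor determined by $u_{|(0,T)\times\Omega'}$?

\subsection{Motivations}
For $\alpha\neq1$, equation \eqref{eq1} is a standard model of anomalous diffusion, see \cite{MK}, and (IP) asks whether a sensor covering a small region can identify a release of contaminant. Once the solution is known in $\Omega'$ for all positive times, the Laplace transform turns (IP) into a question on eigenfunctions. The difficulty is that the measurement stops at time $T$. Our purpose is to show that \eqref{def} is enough to overcome it, with no study of the solution in the time variable.

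\subsection{A short review of earlier proofs}
The usual way to go beyond time $T$ is to represent the solution and prove that it is analytic in $t$, as done by Sakamoto and Yamamoto \cite{SY}. Jiang, Li, Liu and Yamamoto \cite{JLLY} combined analyticity with Duhamel's principle to recover $g$ when $\alpha\in(0,1)$, $\sigma\in C^1([0,T])$ and $\sigma(0)\neq0$.

Kian, Soccorsi, Xue and Yamamoto \cite{KSXY} treated all $\alpha\in(0,2)$ and all integrable $\sigma$ supported in $[0,T)$. They start from a Duhamel formula whose kernel is an operator-valued contour integral. From it they deduce that the solution extends holomorphically to a sector of complex times once the source is off, and only then do they return to the Laplace transform.

Under somewhat different hypotheses, Kian, Liu and Yamamoto \cite{KLY} removed the support condition by means of the Titchmarsh convolution theorem, see also \cite{YLL}. This route needs a Duhamel formula and the time-analyticity of its kernel as well.

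Two other arguments are related to ours. Janno and Kian \cite{JK}, and recently Janno \cite{J}, continue the Laplace transform of the data into the left half-plane and study its jump across the negative axis. Time-analyticity is again used beforehand, see \cite[Section 5]{J}. In one space dimension, Li, Liu and Yamamoto \cite{LLY} use the exponential decay of the Laplace transform of data vanishing in $(0,T)$, together with the Phragm\'en--Lindel\"of principle for a spatial transform of the unknown.

\subsection{Main results}
The statement we prove is \cite[Theorem 1.1]{KSXY}. All its hypotheses are unchanged, except that we do not need a positive lower bound on $q$.

\begin{thm}\label{t1}
Let $\alpha\in(0,2)$, let $g\in L^2(\Omega)$, and let $\sigma\in L^1(0,T)$ have its support in $[0,T)$. Suppose that the weak solution to \eqref{eq1} with source \eqref{source} vanishes in $(0,T)\times\Omega'$, for some non-empty open set $\Omega'\subset\Omega$. Then $f=0$ in $Q$.
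\end{thm}

As in \cite{KSXY}, this answers (IP).

\begin{cor}\label{c1}
For $j=1,2$, let $\sigma_j\in L^1(0,T)$ have its support in $[0,T)$, let $g_j\in L^2(\Omega)$, and let $u_j$ be the weak solution with source $\sigma_jg_j$. Assume that $u_1=u_2$ in $(0,T)\times\Omega'$. If $\sigma_1=\sigma_2\not\equiv0$, then $g_1=g_2$. If $g_1=g_2\not\equiv0$, then $\sigma_1=\sigma_2$.
\end{cor}

The idea of the proof is as follows. Since $\alpha<2$, formula \eqref{def} continues the Laplace transform of the data to a sector wider than a half-plane. In the right part of this sector it is $O(e^{-T\re p})$, because the data vanish before time $T$. In the left part it is $O(e^{-T'\re p})$, because the source vanishes after some time $T'<T$. By the maximum modulus principle, only the zero function obeys both bounds.

This replaces the Duhamel formula, the contour integrals or Mittag-Leffler estimates, the time-analyticity and the Titchmarsh theorem of the above proofs, and it is the only step we claim as new. The concluding argument by residues is that of \cite{KSXY}, see also \cite{SY,JLLY}.

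Apart from textbook facts, the proof quotes a single result, the classical weak unique continuation principle for elliptic equations \cite{H,SS}:

\smallskip
\noindent{\bf (UCP)} \emph{Let $W\in L^\kappa(\Omega)$, $\kappa>d$. If $\varphi\in H^2(\Omega)$ solves $-\operatorname{div}(a\nabla\varphi)+W\varphi=0$ in $\Omega$ and vanishes in a non-empty open subset of $\Omega$, then $\varphi=0$.}

\smallskip
\noindent As in \cite{KSXY}, we apply it only to eigenfunctions of $A$. No proof can avoid this case. Indeed, if an eigenfunction $\varphi$ vanished in $\Omega'$, the source $\sigma\rho\varphi$ would generate a solution proportional to $\varphi$ at all times, and Theorem \ref{t1} would be false.

\subsection{Outline}
Section \ref{sec-L} contains a property of scalar Laplace transforms, from which Theorem \ref{t1} and Corollary \ref{c1} are derived in Section \ref{sec-p}. Section \ref{sec-or}, which is not needed for these proofs, deals with sources active up to time $T$ and with lateral data.

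\section{A uniqueness property of the Laplace transform}\label{sec-L}

For $\theta\in(\frac\pi2,\pi)$ we set $\cS_\theta:=\{\tau e^{i\psi}:\ \tau\geq0,\ |\psi|\leq\theta\}$. Complex powers are taken with the principal branch. The next result is a variant of the classical uniqueness theorems of Watson and Carlson, see \cite[\S8.11]{Ha} and \cite[\S5.8]{Ti}, and the exponential multiplier in its proof is borrowed from that theory.

\begin{prop}\label{pr1}
Let $T'<T$, and let $y$ satisfy $e^{-t}y\in L^1(0,+\infty)$ and vanish a.e. in $(0,T)$. Assume that $Y$ is holomorphic in a neighborhood of $\cS_\theta$, that $Y(z)=\widehat y(1+z)$ for $z>0$, and that
\begin{equation}\label{left}
|Y(z)|\leq Ce^{-T'\re z},\quad z\in\cS_\theta,\ \re z\leq0 .
\end{equation}
Then $Y=0$ in $\cS_\theta$.
\end{prop}

\begin{proof}
By the identity theorem, $Y(z)=\int_T^{+\infty}e^{-zt}e^{-t}y(t)\,dt$ for $\re z>0$. Hence, for a possibly larger $C$,
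\begin{equation}\label{right}
|Y(z)|\leq Ce^{-T\re z},\quad \re z>0 .
\end{equation}
With $F(z):=e^{(T+T')z/2}\,Y(z)$ and $\varepsilon:=(T-T')/2$, the bounds \eqref{left} and \eqref{right} read
$$
|F(z)|\leq Ce^{-\varepsilon|\re z|},\quad z\in\cS_\theta .
$$

To obtain decay in every direction, we pick $1<b<c<2\theta/\pi$ and put
$$
\Phi(w):=F(w^b)F(w^c),\quad \re w\geq0 .
$$
This function is continuous, bounded by $C^2$, and holomorphic for $\re w>0$. In $[-\frac\pi2,\frac\pi2]$, the zeros of $\cos b\psi$ are $\pm\frac{\pi}{2b}$ and those of $\cos c\psi$ are $\pm\frac{\pi}{2c}$. Thus $|\cos b\psi|+|\cos c\psi|$ has a minimum $\delta>0$ there, and
$$
|\Phi(w)|\leq C^2e^{-\varepsilon\delta|w|^b},\quad \re w\geq0,\ |w|\geq1 .
$$

Let $n\geq1$. Since $b>1$, the function $e^{nw}\Phi(w)$ tends to zero as $|w|\to+\infty$ in the half-plane, and it is bounded by $C^2$ on the imaginary axis. The maximum modulus principle in large half-disks gives $|\Phi(w)|\leq C^2e^{-n\re w}$. Sending $n$ to infinity, we get $\Phi=0$. One of the two holomorphic factors of $\Phi$ is therefore identically zero. So $F$ vanishes on $(0,+\infty)$, and hence in $\cS_\theta$.
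\end{proof}

\section{Proofs of the main results}\label{sec-p}

\subsection{Proof of Theorem \ref{t1}}\label{sec-t1}
We assume that $\sigma\not\equiv0$ and show in three steps that $g=0$. Choose $T'\in(0,T)$ such that $\sigma=0$ in $(T',T)$.

\medskip
\noindent{\it Step 1: The Laplace transform of the data.}
Put $\varphi_n:=P_n(\rho^{-1}g)$, and fix $\chi\in L^2(\Omega)$ vanishing outside $\Omega'$. The numbers $c_n:=\langle\varphi_n,\chi\rangle=\langle\varphi_n,P_n\chi\rangle$ satisfy $\sum_n|c_n|<\infty$, by the Cauchy--Schwarz inequality. Therefore
$$
R(z):=\sum_{n=1}^{+\infty}\frac{c_n}{\lambda_n+z}
$$
is meromorphic in $\C$, with residue $c_n$ at $-\lambda_n$. The function $y(t):=\langle v(t),\chi\rangle$ vanishes in $(0,T)$ by assumption, and \eqref{def} gives $e^{-t}y\in L^1(0,+\infty)$ and
\begin{equation}\label{yhat}
\widehat y(p)=\widehat\sigma(p)R(p^\alpha),\quad p>0 .
\end{equation}

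\medskip
\noindent{\it Step 2: The function $R$ is zero.}
Since $\alpha<2$, there is $\theta\in(\frac\pi2,\pi)$ such that $\alpha\theta<\pi$. For $z\in\cS_\theta$ we have $1+z=\tau e^{i\psi}$ with $\tau\geq\sin\theta$ and $|\psi|\leq\theta$. Hence, for all $\lambda\geq0$,
\begin{equation}\label{den}
|\lambda+(1+z)^\alpha|=\left|\lambda e^{-i\alpha\psi/2}+\tau^\alpha e^{i\alpha\psi/2}\right|\geq(\lambda+\sin^\alpha\theta)\cos\frac{\alpha\theta}{2},
\end{equation}
as we see by taking the real part. Thus $R((1+z)^\alpha)$ is holomorphic near $\cS_\theta$ and bounded in $\cS_\theta$. Moreover, $\widehat\sigma$ is entire and
$$
|\widehat\sigma(1+z)|\leq\norm{\sigma}_{L^1(0,T)}e^{-T'\re z},\quad \re z\leq0 .
$$
In view of \eqref{yhat}, Proposition \ref{pr1} applies to $Y(z):=\widehat\sigma(1+z)R((1+z)^\alpha)$, and yields $\widehat\sigma(p)R(p^\alpha)=0$ for $p\geq1$. The zeros of $\widehat\sigma$ are isolated, because $\sigma\not\equiv0$. So $R$ vanishes on an interval, and hence identically.

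\medskip
\noindent{\it Step 3: End of the proof.}
All the residues $c_n=\langle\varphi_n,\chi\rangle$ are zero. As $\chi$ is arbitrary, each $\varphi_n$ vanishes in $\Omega'$. Since $\varphi_n\in H^2(\Omega)$ and $(\cA_q-\lambda_n\rho)\varphi_n=0$, we get $\varphi_n=0$ from (UCP). Therefore $g=\rho\sum_n\varphi_n=0$. \qed

\subsection{Proof of Corollary \ref{c1}}
The function $u_1-u_2$ is the weak solution with source $\sigma_1(g_1-g_2)$ in the first case, and $(\sigma_1-\sigma_2)g_1$ in the second one. This source is zero by Theorem \ref{t1}. \qed

\section{Other results}\label{sec-or}

\subsection{Sources active up to the final time}
That the support condition can be dropped was found in \cite{KLY}. This too can be seen in the Laplace variable, without the convolution theorem. Proposition \ref{pr1} is then replaced by the standard growth estimate for a quotient of bounded holomorphic functions, see \cite[Chapters 1 and 2]{D}, whose derivation we include.

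\begin{thm}\label{t1bis}
Theorem \ref{t1} holds for every $\sigma\in L^1(0,T)$.
\end{thm}

\begin{proof}
Let $\sigma\not\equiv0$. Steps 1 and 3 of Section \ref{sec-t1} are unchanged, so it is enough to prove that $M(z):=R((1+z)^\alpha)$ is zero. Suppose that it is not. The entire function $G(z):=e^{Tz}\widehat\sigma(1+z)$ is bounded for $\re z\leq0$. By \eqref{den} and \eqref{right}, neither of which involves $T'$, both $M$ and $GM$ are bounded in $\cS_\theta$ by some constant $C$. Consequently
$$
\log^+|G|\leq\log C-\log|M|\quad\mbox{in }\cS_\theta .
$$

Set $b:=2\theta/\pi>1$ and parametrize the interior of $\cS_\theta$ by $z=w^b$, where $w=\frac{1+\eta}{1-\eta}$ and $|\eta|<1$. Both $\log|M|$ and $\log^+|G|$ are subharmonic in $\eta$. The mean of $\log|M|$ over the circle $|\eta|=s$ is finite and non-decreasing in $s\in(0,1)$. So the mean of $\log^+|G|$ stays below some constant $C_1$ as $s\to1$. Bounding $\log^+|G|$ by its Poisson integral over this circle and letting $s\to1$, we find that
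$$
\log^+|G(z)|\leq C_1\frac{1+|\eta|}{1-|\eta|}\leq\frac{4C_1}{1-|\eta|^2}=C_1\frac{|1+w|^2}{\re w}.
$$

If $\re z\geq0$ and $|z|\geq1$, then $\re w\geq|w|\cos\frac{\pi}{2b}$, so $\log^+|G(z)|\leq C_2|z|^{1/b}$. Since $1/b<1$ and $G$ is bounded on the imaginary axis, $G$ is bounded in the right half-plane by the Phragm\'en--Lindel\"of principle \cite[\S5.61]{Ti}. By Liouville's theorem $G$ is constant. But $G(z)\to0$ as $z\to-\infty$ along the real axis, by dominated convergence. Hence $\widehat\sigma=0$, a contradiction.
\end{proof}

\subsection{Lateral measurements}
Proposition \ref{pr1} also replaces time-analyticity in the second uniqueness theorem of \cite{KSXY}, Theorem 1.3 of that paper. Here $\rho=1$ and $\cA_q=-\Delta$. Let $\omega\subset\R^{d-1}$ be open and bounded, let $\Omega_0:=\omega\times(-L,L)$ satisfy $\overline{\Omega_0}\subset\Omega$, and assume that $\Omega\setminus\overline{\Omega_0}$ is connected. We write $B_\star^*u:=\partial_\nu u$ in the Dirichlet case and $B_\star^*u:=u$ in the Neumann case.

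\begin{thm}\label{t2}
Let $\zeta\in(\frac34,1)$ and $\frac{1}{\alpha(1-\zeta)}<r<+\infty$. Let $f(t,x',x_d)$ be equal to $g(t,x')h(x_d)$ in $(0,T)\times\Omega_0$ and to zero elsewhere, where $h\in L^2(-L,L)$ and $g\in L^r(0,T;L^2(\omega))$ has its support in $[0,T)\times\overline\omega$. Then \eqref{eq1} has a unique weak solution $u$, which lies in $C([0,T];H^{2\zeta}(\Omega))$. If $B_\star^*u=0$ on $(0,T)\times\gamma$ for some non-empty relatively open set $\gamma\subset\partial\Omega$, then $f=0$.
\end{thm}

\begin{proof}
Steps 1 and 3 follow \cite{KSXY}. The representation formula serves only for the existence and regularity of the solution.

\medskip
\noindent{\it Step 1: Regularity.}
The Mittag-Leffler function obeys $|E_{\alpha,\alpha}(-s)|\leq C(1+s)^{-1}$ for $s\geq0$, and for $\lambda\geq0$ the Laplace transform of $t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$ is $(\lambda+p^\alpha)^{-1}$, see \cite[Section 1.2]{P}. Put $K(t):=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)$. We have $D((1+A)^\zeta)\subset H^{2\zeta}(\Omega)$ by interpolation, and $(1+\lambda)^\zeta\leq(1+t^{-\alpha\zeta})(1+\lambda t^\alpha)$. Hence
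$$
\norm{K(t)}_{L^2(\Omega)\to H^{2\zeta}(\Omega)}\leq C\left(t^{\alpha-1}+t^{\alpha(1-\zeta)-1}\right),\quad t>0 .
$$
Therefore $v(t):=\int_0^tK(s)f(t-s)\,ds$ satisfies \eqref{def}, and $e^{-t}v\in L^1(0,+\infty;H^{2\zeta}(\Omega))$. The above majorant lies in $L^{r/(r-1)}(0,T)$. So $v\in C([0,T];H^{2\zeta}(\Omega))$, by H\"older's inequality and the continuity of translations in $L^r$.

\medskip
\noindent{\it Step 2: Vanishing Cauchy data.}
For $\chi\in L^2(\gamma)$, the functional $\ell(w):=\int_\gamma\chi\,B_\star^*w\,dS$ is bounded on $H^{2\zeta}(\Omega)$, since $2\zeta>\frac32$. Set
$$
y(t):=\ell(v(t)),\qquad Y(z):=\ell\left((A+(1+z)^\alpha)^{-1}\widehat f(1+z)\right).
$$
By \eqref{den}, this resolvent is bounded from $L^2(\Omega)$ into $D(A)\subset H^2(\Omega)$, uniformly in $z\in\cS_\theta$. As $f$ vanishes after some time $T'<T$, we have \eqref{left}, and Proposition \ref{pr1} gives $Y=0$. Thus $\widehat v(p)=\partial_\nu\widehat v(p)=0$ on $\gamma$ for all $p\geq1$.

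\medskip
\noindent{\it Step 3: Fourier transform.}
Fix $p\geq1$ and a ball $B$ centered on $\gamma$, such that $B\cap\partial\Omega\subset\gamma$ and $B\cap\overline{\Omega_0}=\emptyset$. Extended by zero, $\widehat v(p)$ solves $(-\Delta+p^\alpha)\widehat v(p)=0$ in the connected set $B\cup(\Omega\setminus\overline{\Omega_0})$. It is real-analytic there and zero in $B\setminus\overline\Omega$, so its support lies in $\overline{\Omega_0}$.

For $\xi\in\R^{d-1}$ and $k:=(|\xi|^2+p^\alpha)^{1/2}$, the function $e^{-i\xi\cdot x'+kx_d}$ is annihilated by $-\Delta+p^\alpha$. Integrating it against $(-\Delta+p^\alpha)\widehat v(p)=\widehat f(p)$ over $\Omega$, we obtain
$$
\left(\int_\omega\widehat g(p,x')e^{-i\xi\cdot x'}dx'\right)\left(\int_{-L}^Lh(x_d)e^{kx_d}dx_d\right)=0 .
$$
If $h\not\equiv0$, the second factor is an entire function of $k$ with isolated zeros. The first factor then vanishes for a dense set of $\xi$, and so for all $\xi$. Hence $\widehat g(p,\cdot)=0$ for every $p\geq1$, and $g=0$.
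\end{proof}

\begin{thebibliography}{99}

\bibitem{D} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Ha} G. H. Hardy, \emph{Divergent Series}, Clarendon Press, Oxford, 1949.

\bibitem{H} L. H\"ormander, \emph{Uniqueness theorems for second order elliptic differential equations}, Comm. Partial Differential Equations {\bf 8} (1983), 21--64.

\bibitem{J} J. Janno, \emph{Uniqueness of simultaneous reconstruction of general space- and time-dependent sources and initial states in fractional diffusion equations and systems from single boundary measurements}, arXiv:2604.25266.

\bibitem{JK} J. Janno and Y. Kian, \emph{Inverse source problem with a posteriori boundary measurement for fractional diffusion equations}, arXiv:2207.06468.

\bibitem{JLLY} D. Jiang, Z. Li, Y. Liu and M. Yamamoto, \emph{Weak unique continuation property and a related inverse source problem for time-fractional diffusion-advection equations}, Inverse Problems {\bf 33} (2017), 055013.

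\bibitem{KLY} Y. Kian, Y. Liu and M. Yamamoto, \emph{Uniqueness of inverse source problems for general evolution equations}, arXiv:2105.11987.

\bibitem{KSXY} Y. Kian, \'E. Soccorsi, Q. Xue and M. Yamamoto, \emph{Identification of time-varying source term in time-fractional evolution equations}, arXiv:1911.09951.

\bibitem{KY} Y. Kian and M. Yamamoto, \emph{On existence and uniqueness of solutions for semilinear fractional wave equations}, Fract. Calc. Appl. Anal. {\bf 20} (2017), 117--138.

\bibitem{KY3} Y. Kian and M. Yamamoto, \emph{Well-posedness for weak and strong solutions of non-homogeneous initial boundary value problems for fractional diffusion equations}, arXiv:2004.14305.

\bibitem{LLY} Z. Li, Y. Liu and M. Yamamoto, \emph{Inverse source problem for a one-dimensional time-fractional diffusion equation and unique continuation for weak solutions}, arXiv:2112.01018.

\bibitem{MK} R. Metzler and J. Klafter, \emph{The random walk's guide to anomalous diffusion: a fractional dynamics approach}, Phys. Rep. {\bf 339} (2000), 1--77.

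\bibitem{P} I. Podlubny, \emph{Fractional Differential Equations}, Academic Press, San Diego, 1999.

\bibitem{SY} K. Sakamoto and M. Yamamoto, \emph{Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems}, J. Math. Anal. Appl. {\bf 382} (2011), 426--447.

\bibitem{SS} J.-C. Saut and B. Scheurer, \emph{Sur l'unicit\'e du probl\`eme de Cauchy et le prolongement unique pour des \'equations elliptiques \`a coefficients non localement born\'es}, J. Differential Equations {\bf 43} (1982), 28--43.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{YLL} K. Yu, Z. Li and Y. Liu, \emph{Inverse source problem with a posteriori interior measurements for space-time fractional diffusion equations}, arXiv:2506.21070.

\end{thebibliography}

\end{document}
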